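\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Us}{\mathfrak S}
\newcommand{\Ui}{\mathfrak I}
\newcommand{\rs}{\mathfrak r}
\newcommand{\sg}{\mathfrak s}
\newcommand{\DK}{D\!K}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\eps}{\epsilon}
\newcommand{\CA}{$C^*$-algebra}

\title[Torsion valued pairings via linear pencils]{Torsion valued pairings with van Daele $K$-theory via linear pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
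We give a short, self-contained proof of Kellendonk's theorem on torsion valued pairings between cycles over graded \CA s and van Daele $K$-groups. A path of odd self-adjoint unitaries is approximated by a Schur complement of a linear pencil, and the pencil is deformed into a half circle. This one construction determines the ambiguity of the pairing and produces the representatives with an extra symmetry on which the pairing has a local formula. It replaces van Daele's suspension isomorphism, the graded Pimsner formula and the exact sequence of Wood and Karoubi.
\end{abstract}

\maketitle

\section{Introduction}

The topological phase of an insulator can be encoded as a class in the van Daele $K$-group of a graded real or complex \CA\ \cite{Kel1}. Pairing this class with a cyclic cocycle \cite{Connes} gives a numerical invariant. Such numbers are additive, so they say nothing about classes of order two, like those behind the Kane--Mele and Fu--Kane--Mele invariants.

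Kellendonk \cite{Kel} treats these classes by a secondary construction, drawing on the determinant of de la Harpe and Skandalis \cite{HS} and on work of Carpentier et al.\ \cite{CDFGT}. If the class of $x$ over $B$ becomes trivial over a larger algebra $\tilde B$, he integrates the transgressed cocycle along a path in $\tilde B$ from the base point to $x$. His main result \cite[Def.~5.1, Thms.~5.2 and 5.3]{Kel} says that this defines a homomorphism, modulo the values of the Connes pairing on $\DK(\tilde B\hot Cl_{0,1})$. For $\tilde B=B\hot Cl_{0,1}$ and $\tilde B=B_\C$ it also gives necessary conditions for the homomorphism to be non-zero. In these two cases every class in its domain has a representative with an extra symmetry, and on such a representative there is a local formula \cite[Prop.~5.8, Sect.~5.7]{Kel}.

The difficulty lies in controlling the integral over closed paths. In \cite{Kel} a loop is viewed as a $K$-class of the suspension. Van Daele's form of Bott periodicity \cite{vD2} shows that this class comes from $\tilde B\hot Cl_{0,1}$, and a graded version of Pimsner's formula \cite{Pimsner} evaluates the suspended cycle on it. This also requires a domain algebra for the suspension and a comparison of pairings under Morita equivalence. The extra symmetries come from a second substantial input, the exact sequence of Wood and Karoubi.

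We prove the same results without any of these tools. The proof rests on Proposition~\ref{prop-straight}: up to trivial summands, a path from $-f$ to $f$ is homotopic to a half circle $\cos\theta\,y+\sin\theta\,f$. On a half circle the integrand is a multiple of $\cos^n\theta$, and the integral is visibly a Connes pairing. Applied to a loop, the proposition therefore gives the ambiguity. Applied to a path joined with its mirror image, it gives the extra symmetry. Beyond the definition of the $K$-groups we use only functional calculus and the theorems of Stone--Weierstrass and Stokes.

The statement of Proposition~\ref{prop-straight} is classical in substance. It is a form of the surjective half of the periodicity theorem \cite{Bott,Wood,Karoubi,vD2}; see \cite{AS} for a recent homotopy theoretic account of periodicity and of the graded Wood sequence. The scheme of approximating, linearising and splitting the spectrum is due to Atiyah and Bott \cite{AB}, and in the real case to Wood \cite{Wood}. Writing a rational function as a Schur complement of a pencil is the basic device of realisation theory \cite{BGK}. What makes our argument short is that we approximate by resolvents of $\lambda f+te$ and not by trigonometric polynomials. Linearisation then takes one step, and this step respects the adjoint, the grading, the end points and the mirror symmetry. Lemma~\ref{lem-closed} is the usual argument for the closedness of Chern forms. For manifolds, related transgression forms are studied in \cite{GY}.

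Section~\ref{sec-prel} fixes notation and Section~\ref{sec-K} contains the straightening of paths. In Section~\ref{sec-cycles} we integrate cycles along paths and evaluate the integral on loops. The main results are Theorems~\ref{thm-general}--\ref{thm-sym} in Section~\ref{sec-tor}. Our normalisations are those of \cite{Kel}. We do not revisit the applications to specific models given there.

\section{Preliminaries}\label{sec-prel}

All \CA s are unital, $\Z_2$-graded, and real or complex. Matrix algebras are graded entrywise, and $a_m$ is the direct sum of $m$ copies of $a$. A real \CA\ $B$ is the fixed point algebra of the conjugation $\rs$ on its complexification $B_\C$. Elements of $B_\C$ with $\rs(a)=-a$ are called imaginary.

The Clifford algebra $\C l_k$ is generated by anticommuting odd self-adjoint unitaries $\rho_1,\dots,\rho_k$. Its real form $Cl_{r,s}$ is obtained by declaring $r$ generators real and $s$ generators imaginary. Graded tensor products obey the Koszul rule, so that $(a\hot b)^*=(-1)^{|a||b|}a^*\hot b^*$. For complex $C$ we have $C\hot Cl_{r,s}=C\hot\C l_{r+s}$. The Pauli matrices $\sigma_x,\sigma_y,\sigma_z$ will always be regarded as even.

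Let $\Us(C)$ be the set of odd self-adjoint unitaries (OSUs) of $C$, and $\Ui(C)$ the set of invertible odd self-adjoint elements. The latter is open in the real Banach space of odd self-adjoint elements. It retracts onto $\Us(C)$ by the flattening
\[
h\mapsto\hat h=h\,(h^2)^{-1/2}.
\]
The symbol $\simeq$ denotes homotopy of paths in $\Ui$ with fixed end points.

For anticommuting OSUs $a,b$ we write $a\to b$ for the arc $\cos\theta\,a+\sin\theta\,b$, $0\le\theta\le\frac\pi2$. It consists of OSUs. If $y$ anticommutes with $f$, then $G(f,y)$ denotes the half circle $-f\to y\to f$.

\section{Van Daele $K$-theory}\label{sec-K}

\subsection{The $K$-group}
A \emph{base point} of $C$ is an OSU $e$ which is homotopic to $-e$ in $\Us(C)$. The group $\DK_e(C)$ of \cite{vD1} consists of the OSUs in the algebras $M_m(C)$, modulo homotopy and the identification of $x$ with $x\oplus e$. Addition is the direct sum. Inverses exist because $x\oplus(-e_mxe_m)$ and $e_m\oplus(-e_m)$ both anticommute with $\left(\begin{smallmatrix}0&e_m\\e_m&0\end{smallmatrix}\right)$. Thus $[x]=0$ means that $x$, after adding copies of $e$, can be joined to some $e_m$.

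\subsection{Straightening of paths}
Let $\sigma$ be a real-linear graded $*$-automorphism of $C$ with $\sigma^2=\mathrm{id}$, extended entrywise to matrices. A path $P$, defined on an interval centred at $0$, is \emph{symmetric} if $\sigma(P(-\lambda))=P(\lambda)$. Its midpoint $P(0)$ then lies in the fixed point algebra $C^\sigma$.

\begin{prop}\label{prop-straight}
Let $e,f\in\Us(C)$ anticommute and let $P:[-1,1]\to\Ui(C)$ be a path from $-f$ to $f$. There are signs $\eps_i,\eps_i'$ and an OSU $y\in M_{N+1}(C)$, anticommuting with $f'=f\oplus\eps_1f\oplus\dots\oplus\eps_Nf$, such that
\begin{equation}\label{eq-straight}
P\oplus G(\eps_1f,\eps'_1e)\oplus\dots\oplus G(\eps_Nf,\eps'_Ne)\;\simeq\;G(f',y).
\end{equation}
If $\sigma(e)=e$, $\sigma(f)=-f$ and $P$ is symmetric, then the homotopy can be chosen through symmetric paths. In that case $y$ is homotopic to $P(0)\oplus\eps'_1e\oplus\dots\oplus\eps'_Ne$ in $\Ui(M_{N+1}(C^\sigma))$.
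\end{prop}

\begin{proof}
We regard $C$ as a real algebra and parametrise paths by $\R$. A continuous function $h:\R\to\Ui(C)$ with $h(\lambda)-\lambda f$ bounded becomes a path from $-f$ to $f$ after division by $\sqrt{1+\lambda^2}$. Uniformly bounded deformations of $h(\lambda)-\lambda f$ give homotopies with fixed end points. In this description $G(f,y)$ is the pencil $\lambda f+y$. Up to reparametrisation and rescaling, $P$ is its own extension $h$ by $h(\lambda)=\lambda f$ for $|\lambda|\ge1$. Put $k=h-\lambda f$.

\emph{Step 1: approximation.} For real $t\ne0$ let $R_t(\lambda)=(\lambda f+te)^{-1}$. Since $(\lambda f+te)^2=\lambda^2+t^2$, we have
\[
(R_t+R_{-t})\,e=\frac{2\lambda}{\lambda^2+t^2}\,fe,\qquad
(R_t-R_{-t})\,e=\frac{2t}{\lambda^2+t^2}.
\]
The two scalar functions are the real and imaginary parts of $2(\lambda-it)^{-1}$. By the resolvent identity the closed span of the functions $(\lambda-it)^{-1}$, $t\neq0$, is a $*$-algebra, and by Stone--Weierstrass it is all of $C_0(\R)$. As $fe$ is an even unitary, $k$ is therefore a uniform limit of finite sums $\sum_i v_iR_{t_i}e$ with odd $v_i\in C$. We take self-adjoint parts and use
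\[
2(vR_te+eR_tv^*)=(v+e)R_t(v+e)^*-(v-e)R_t(v-e)^*.
\]
It follows that $k$ is a uniform limit of functions of the form
\[
r=-w\,c^{-1}w^*,\qquad c(\lambda)=\bigoplus_{i=1}^N\eps_i(\lambda f+t_ie),
\]
where $w$ is a row of $N$ odd elements independent of $\lambda$. The function $h^{-1}$ is bounded, so for $r$ close to $k$ linear interpolation gives $h\simeq\lambda f+r$. Rescaling each $|t_i|$ to $1$ turns $c$ into a direct sum of half circles as in \eqref{eq-straight}.

\emph{Step 2: linearisation.} For $0\le s\le1$ consider the odd self-adjoint matrix
\[
H_s=\begin{pmatrix}\lambda f+(1-s^2)r&sw\\ sw^*&c\end{pmatrix}.
\]
Its Schur complement with respect to $c$ equals $\lambda f+r$ for every $s$, so $H_s$ is invertible. Hence $H_0=(\lambda f+r)\oplus c$ is homotopic to $H_1$, which is a pencil $\lambda f'+b$.

\emph{Step 3: from the pencil to a half circle.} The pencil $\lambda f'+b$ is invertible for all real $\lambda$ exactly when $T=f'b$ has no real spectrum. Let $\phi$ be equal to $i$ on the upper and to $-i$ on the lower half plane, and put $J=\phi(T)$. As $\phi(\bar z)=\overline{\phi(z)}$, this is an even element of the real algebra, and $T^*=f'Tf'$ implies $J^*=f'Jf'$. So $b_0=f'J$ is odd and self-adjoint. By the spectral mapping theorem no point of the segment from $T$ to $J$ has real spectrum. We may therefore replace $b$ by $b_0$.

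Now $J^2=-1$ means that $f'b_0f'=-b_0^{-1}$. This relation passes to $b_s=b_0|b_0|^{-s}$ by functional calculus. Thus $(f'b_s)^2=-1$, and $\lambda f'+b_s$ is invertible for all $\lambda$ and $s$. At $s=1$ we reach the OSU $y=\hat b_0$, which satisfies $f'yf'=-y$. This proves \eqref{eq-straight}.

In the symmetric case $k$ and $R_t$ are symmetric, so in Step 1 we may replace $v_i$ by $\frac12(v_i+\sigma(v_i))$. Then $w$ and $b$ are $\sigma$-invariant. So is $b_0$, because $\sigma(T)=-T$ and $\phi$ is odd. All the deformations are therefore symmetric, and evaluating them at $\lambda=0$ gives the last claim.
\end{proof}

\section{Cycles over graded \CA s}\label{sec-cycles}

\subsection{Cycles and their extensions}
We follow \cite[Def.~4.3]{Kel}. An $n$-dimensional \emph{cycle} $(\Omega,d,\int)$ over a complex \CA\ $A$ comes with a dense graded unital $*$-subalgebra $\Aa$, the domain algebra. The even part of $\Aa\hot\C l_k$ is required to be closed under holomorphic functional calculus for all $k$. The algebra $\Omega$ is $\Z\times\Z_2$-graded and receives a graded homomorphism $\Aa\to\Omega_0$, which we suppress. We may assume that $\Omega$ is generated by $\Aa$ and $d\Aa$. The differential $d$ has degree $(1,0)$, and the linear functional $\int$ on $\Omega_n$, extended by zero to other degrees, satisfies
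\begin{equation}\label{eq-trace}
\int d\omega=0,\qquad
\int\omega\omega'=(-1)^{|\omega|_\Z|\omega'|_\Z+|\omega||\omega'|}\int\omega'\omega .
\end{equation}
The \emph{character} is $\xi(a_0,\dots,a_n)=\int a_0da_1\cdots da_n$. A cycle over a real algebra is a cycle over its complexification with $\rs$-invariant domain algebra.

On matrices, $\int$ is understood to include the matrix trace. Let $\kappa=1+i$, and let $\kappa_k$ be the graded trace on $\C l_k$ which sends $\rho_1\cdots\rho_k$ to $\kappa^k$ and all shorter products of distinct generators to $0$. Then $\int\circ\,\kappa_k$ defines a cycle over $A\hot\C l_k$, with character $\xi\#\kappa_k$. The condition on functional calculus passes to $M_m(\Aa\hot\C l_k)$, since this is a corner of $\Aa\hot\C l_{k+l}$ for large $l$.

We call matrices over the domain algebra \emph{regular}, and regular elements with $da=0$ \emph{$d$-closed}. The flattening of a regular $h\in\Ui$ is regular, because $h^2$ is even. Hence regular OSUs are dense among all OSUs. (This is condition (C4) of \cite{Kel}, which is thus redundant.)

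To write down the pairings one has to differentiate families in $\Aa$. We use the same rules that are used tacitly in \cite{Kel}: affine families are smooth, smoothness is preserved by the algebra operations and by holomorphic functional calculus, and the character of smooth families is smooth and obeys the product rule. These rules hold, for instance, if $\Aa$ is a Fr\'echet algebra continuously embedded in $A$ and $\xi$ is continuous.

\subsection{The Connes pairing and its transgression}
Fix a cycle over $C$. Let $x$ be a smooth family of regular OSUs, parametrised by a manifold $U$ with exterior derivative $\delta$. On the $\Z$-graded tensor product of the forms on $U$ with $\Omega$ we have the differential $D=\delta+d$. The functional $\int$ maps this algebra to forms on $U$, and $\delta\int=\int D$.

\begin{lemma}\label{lem-closed}
The $k$-form $\eta_k=\int x(Dx)^{n+k}$ on $U$ is closed.
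\end{lemma}

\begin{proof}
We have $\delta\eta_k=\int(Dx)^p$ with $p=n+k+1$. As $x^2=1$, the element $x$ anticommutes with $Dx$, so $\int x(Dx)^px=(-1)^p\int(Dx)^p$. Moving the first $x$ to the right by \eqref{eq-trace} gives instead $(-1)^{p+1}\int(Dx)^p$.
\end{proof}

For smooth paths $f_0,\dots,f_{n+1}$ one sets
\[
\xi_{[0,1]}(f_0,\dots,f_{n+1})=\int_{[0,1]}\int f_0\,Df_1\cdots Df_{n+1}.
\]
Along a path $F$ of OSUs, $\eta_1$ is the sum of the terms $(-1)^l\,dt\int F(dF)^l\dot F(dF)^{n-l}$, $0\le l\le n$. These are all equal, by \eqref{eq-trace} and $F\,dF=-dF\,F$. With
\[
c_n=(-1)^{n+1}\kappa\pi(n+1)\alpha_n,\qquad \alpha_n=\int_0^1\sin^n(\pi t)\,dt,
\]
we define, for piecewise smooth $F$,
\begin{equation}\label{eq-Theta}
\Theta(F):=c_n^{-1}\xi_{[0,1]}(F,\dots,F)
=\frac{(-1)^{n+1}}{\kappa\pi\alpha_n}\int_0^1dt\int F\dot F(dF)^n .
\end{equation}

\begin{cor}\label{cor-homotopy}
\begin{enumerate}
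\item If $e$ is a $d$-closed base point, then $\langle\xi,[x]\rangle=\int(x-e_m)(dx)^n$, for regular $x\in\Us(M_m(C))$, defines a homomorphism $\DK_e(C)\to\C$, the Connes pairing.
\item $\Theta$ extends to all continuous paths in $\Ui(M_m(C))$ whose end points are regular OSUs, in such a way that it is invariant under $\simeq$. It is additive under concatenation and direct sums.
\end{enumerate}
\end{cor}

\begin{proof}
The set $\Ui$ is open and its regular elements are dense. So every path with regular end points is homotopic to a polygon with regular vertices. For a piecewise smooth path, an inscribed polygon and the linear homotopy will do. Likewise, a homotopy between two such polygons can be made piecewise affine with regular vertices. Now flatten, and apply Stokes' theorem to $\eta_0$ and $\eta_1$. The term $\int e_m(dx)^n$ vanishes for $n>0$ and does not depend on $x$ for $n=0$. Additivity is clear from the formulas.
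\end{proof}

Along an arc $F=\cos\theta\,y+\sin\theta\,f$ between regular OSUs we have $F\dot F=yf$, so
\begin{equation}\label{eq-arc-general}
\Theta(y\to f)=\frac{(-1)^{n+1}}{\kappa\pi\alpha_n}\int_0^{\pi/2}d\theta\int yf\,(\cos\theta\,dy+\sin\theta\,df)^n.
\end{equation}
If $df=0$, then $f$ anticommutes with $dy$. Since $\int_0^{\pi/2}\cos^n\theta\,d\theta=\frac\pi2\alpha_n$, we get
\begin{equation}\label{eq-arc}
\Theta(y\to f)=-\frac1{2\kappa}\int y(dy)^nf,\qquad
\Theta(G(f,y))=-\frac1{\kappa}\int y(dy)^nf .
\end{equation}

\subsection{Integrals over loops}

\begin{prop}\label{prop-loops}
Let $e$ be a $d$-closed base point of $C$. Every loop $L$ in $\Us(M_m(C))$ based at $e_m$ satisfies
\[
\Theta(L)\in\langle\xi\#\kappa_1,\DK_e(C\hot Cl_{0,1})\rangle .
\]
\end{prop}

\begin{proof}
We may take $L$ piecewise smooth and, replacing $C$ by $M_m(C)$, assume $m=1$. Let $C'=C\hot Cl_{0,1}$ and $C''=C'\hot Cl_{1,0}$. Denote the two new generators by $\rho_1$ and $f=\rho_2$, and equip $C''$ with the character $\xi\#\kappa_2$. An odd matrix over $C''$ anticommutes with $f$ exactly when it is a matrix over $C'$.

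The even self-adjoint unitary $\Gamma=-i\rho_1\rho_2\in C''$ commutes with $C$ and anticommutes with $f$. The projection $\Pi=\frac12(1+\Gamma)$ satisfies $\kappa_2(\Pi)=1$. So the loop $L''=\Pi L+(1-\Pi)e$ in $C''$ has $\Theta(L'')=\Theta(L)$.

Let $P$ be the path which runs along $-f\to e$, then $L''$, then $e\to f$, and apply Proposition~\ref{prop-straight}. Conjugating by $\Gamma$ the blocks with $\eps_i=-1$, we may assume that $f'=f_{N+1}$. Then $y$ is an OSU over $C'$, and after a small deformation over $C'$ it is regular. All arcs between $\pm e$ and $\pm f$ have $\Theta=0$, by \eqref{eq-arc} and $\kappa_2(ef)=0$. Therefore
\[
\Theta(L)=\Theta(G(f',y))=-\frac1\kappa\int\kappa_2\big(y(dy)^nf'\big)
=-\int\kappa_1\big(y(dy)^n\big)=-\langle\xi\#\kappa_1,[y]\rangle,
\]
where the last equality uses $\kappa_1(e)=0$.
\end{proof}

\subsection{Sign and parity}
A cycle has \emph{parity} $\nu\in\Z_2$ if $\int$ vanishes on elements of $\Z_2$-degree $\nu+1$. A cycle over $B_\C$ is a \emph{$(*,\rs)$-cycle of sign} $\sg=\pm1$ if $*$ and $\rs$ extend to $\Omega$, commute with $d$ on $\Aa$, and $\int\rs(\omega)^*=\sg\int\omega$.

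\begin{lemma}\label{lem-sign}
Consider an $n$-dimensional $(*,\rs)$-cycle over $B_\C$ of sign $\sg$ and parity $\nu$.
\begin{enumerate}
\item $\Theta(\rs(F))=-\sg\,\Theta(F)$ for paths $F$ over $B_\C$, and $\Theta=0$ unless $\nu=n$ mod $2$.
\item The Connes pairing with $\DK_e(B)$ vanishes unless $\sg=(-1)^n$ and $\nu=n+1$ mod $2$.
\item The extension to $B\hot Cl_{0,1}$ has parity $\nu+1$ and sign $-(-1)^\nu\sg$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $F\dot F(dF)^n$ and $(x-e_m)(dx)^n$ have $\Z_2$-degrees $n$ and $n+1$, which gives the conditions on $\nu$. The map $\omega\mapsto\rs(\omega)^*$ reverses products. Writing $\bar F=\rs(F)$, we obtain from \eqref{eq-trace}
\[
\sg\int F\dot F(dF)^n=\int(d\bar F)^n\dot{\bar F}\bar F=-\int\bar F\dot{\bar F}(d\bar F)^n
\]
and, for real $x$,
\[
\sg\int(x-e_m)(dx)^n=\int(dx)^n(x-e_m)=(-1)^n\int(x-e_m)(dx)^n .
\]
Finally, the imaginary generator $\rho$ satisfies $\rs(\omega\hot\rho)^*=-(-1)^{|\omega|}\rs(\omega)^*\hot\rho$. This gives (3).
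\end{proof}

\section{The torsion valued pairings}\label{sec-tor}

\subsection{General construction}
Let $\varphi:B\hookrightarrow\tilde B$ be a unital inclusion of graded \CA s. Consider an $n$-dimensional cycle over $\tilde B$ with character $\tilde\xi$, whose regular elements in $B$ are dense in $B$. Let $e$ be a $d$-closed base point of $B$, and put
\[
\Lambda=\langle\tilde\xi\#\kappa_1,\DK_e(\tilde B\hot Cl_{0,1})\rangle\subset\C .
\]
The vanishing condition of \cite{Kel} reads, in our notation:
\begin{itemize}
\item[(V)] $\Theta(g)=0$ for all $m$ and all smooth paths $g$ in $\Us(M_m(B))$.
\end{itemize}
By polygonal approximation within $B$, it then holds for continuous paths with regular end points.

\begin{theorem}\label{thm-general}
Assume {\rm(V)}. For a class in $\ker\varphi_*\subset\DK_e(B)$ choose a regular representative $x\in\Us(M_m(B))$ and a piecewise smooth path $F$ from $e_m$ to $x$ in $\Us(M_m(\tilde B))$. Then
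\[
\Delta^\varphi_{\tilde\xi}([x])=c_n^{-1}\,\tilde\xi_{[0,1]}(F-e_m,\dots,F-e_m)\mod\Lambda
\]
is a well-defined homomorphism $\ker\varphi_*\to\C/\Lambda$. It equals $\Theta(F)$ mod $\Lambda$, and in this form any continuous path $F$ may be used.
\end{theorem}

\begin{proof}
Write $e$ for $e_m$. Since $e(DF)^{n+1}=D(eF(DF)^n)$, we have
\[
\tilde\xi_{[0,1]}(F-e,\dots,F-e)=c_n\Theta(F)-\Big[\int eF(dF)^n\Big]_{t=0}^{t=1}.
\]
The boundary terms vanish. Indeed, for any regular $z\in\Us(M_m(B))$ the flattening $g(t)$ of $z+te$ has $\dot g(0)=\frac12(e-zez)$. By (V) on short intervals, and by \eqref{eq-trace},
\[
0=\int z\,\dot g(0)(dz)^n=\frac12\int(ze-ez)(dz)^n=-\int ez(dz)^n .
\]

Let $(x,F)$ and $(x',F')$ be two choices for the same class. Adding constant summands $e$ does not change $\Theta$. So we may assume that $x$ and $x'$ have the same size and are joined by a path $g$ over $B$. Running through $F$, then $g$, then $F'$ backwards gives a loop $L$. By (V) and Proposition~\ref{prop-loops},
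\[
\Theta(F)-\Theta(F')=\Theta(L)\in\Lambda .
\]
The map is a homomorphism because $\Theta$ is additive under direct sums.
\end{proof}

In the rest of this section $B$ is a real graded \CA. We fix an $n$-dimensional $(*,\rs)$-cycle over $B_\C$ with character $\xi$, sign $\sg$ and parity $\nu$, and a $d$-closed base point $e\in B$. In both cases below $B$ is the fixed point algebra of an involution $\sigma$ of $\tilde B$, and
\begin{equation}\label{eq-sigma}
\Theta(\sigma(F))=-\Theta(F).
\end{equation}
This identity implies (V). It also implies $2\Delta^\varphi_{\tilde\xi}=0$, because $\sigma(F)$ is another path from $e_m$ to $x$.

\subsection{The even pairing}
Here $\varphi$ is the inclusion $j:B\to\tilde B=B\hot Cl_{0,1}$, and $\tilde\xi=\xi\#\kappa_1$. The involution $\sigma$ fixes $B$ and changes the sign of the generator $\rho$.

\begin{theorem}\label{thm-even}
The map
\[
\Delta^j_{\xi\#\kappa_1}:\ker j_*\longrightarrow\C/\langle\xi\#\kappa_2,\DK_e(B\hot Cl_{0,2})\rangle
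\]
is a well-defined homomorphism, with values of order at most two. It vanishes unless $\sg=(-1)^\nu$ and $\nu=n+1$ mod $2$. Under these conditions $\langle\xi,\DK_e(B)\rangle=0$.
\end{theorem}

\begin{proof}
Since $\kappa_1\circ\sigma=-\kappa_1$, \eqref{eq-sigma} holds and Theorem~\ref{thm-general} applies. Paths in $\tilde B$ are real for the real structure of $\tilde B$. By Lemma~\ref{lem-sign}(1) and (3), $\Theta$ vanishes on them unless $-(-1)^\nu\sg=-1$ and $\nu+1=n$ mod $2$. In that case $\sg=(-1)^{n+1}$, and Lemma~\ref{lem-sign}(2) gives the last claim.
\end{proof}

\subsection{The odd pairing}
Here $\varphi$ is the inclusion $c:B\to\tilde B=B_\C$, with $\tilde\xi=\xi$ and $\sigma=\rs$.

\begin{theorem}\label{thm-odd}
If $\sg=+1$, then
\[
\Delta^c_{\xi}:\ker c_*\longrightarrow\C/\langle\xi\#\kappa_1,\DK_e(B_\C\hot\C l_1)\rangle
\]
is a well-defined homomorphism, with values of order at most two. It vanishes unless $\nu=n$ mod $2$. Under this condition $\langle\xi,\DK_e(B)\rangle=0$.
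\end{theorem}

\begin{proof}
Lemma~\ref{lem-sign}(1) gives \eqref{eq-sigma}, so Theorem~\ref{thm-general} applies. The remaining claims are the parity statements of Lemma~\ref{lem-sign}(1) and (2).
\end{proof}

\subsection{Extra symmetries and local formulae}
We treat the two cases together, with $\sg=+1$ in the odd one, and write $\int_{\tilde B}$ for the functional of the cycle over $\tilde B$. Fix anticommuting $d$-closed OSUs $E,f\in M_k(\tilde B)$ such that $\sigma(E)=E$, $\sigma(f)=-f$, and $E$ is homotopic to $e_k$ in $\Us(M_k(B))$. Such a pair always exists with $k=2$:
\[
(E,f)=(e_2,\ \sigma_y\hot\rho)\ \text{ in the even case},\qquad
(E,f)=(e\sigma_z,\ e\sigma_y)\ \text{ in the odd case}.
\]

\begin{theorem}\label{thm-sym}
A class in $\DK_e(B)$ lies in $\ker\varphi_*$ if and only if it has a regular representative $y\in\Us(M_{kl}(B))$, for some $l$, which anticommutes with a matrix $\Sigma=\pm f\oplus\dots\oplus\pm f$. For such a representative,
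\begin{equation}\label{eq-local}
\Delta^\varphi_{\tilde\xi}([y])=\frac1{2\kappa}\int_{\tilde B}\big(y(dy)^n-\delta_{n0}E_l\big)\Sigma\mod\Lambda .
\end{equation}
\end{theorem}

\begin{proof}
Given $y$ and $\Sigma$, go from $e_{kl}$ to $E_l$ over $B$ and continue along $E_l\to\Sigma\to y$. This shows that $\varphi_*[y]=0$. The first piece has $\Theta=0$ by (V), and \eqref{eq-arc} for the two arcs gives \eqref{eq-local}.

Conversely, let $\varphi_*[x]=0$. After adding copies of $e$ to $x$, there is a path over $\tilde B$ from $x$ to some $E_m$, and hence a path $P:[0,1]\to\Us(M_{km}(\tilde B))$ from $x$ to $f_m$. Extend it by $P(-\lambda)=\sigma(P(\lambda))$. The symmetric case of Proposition~\ref{prop-straight}, for the pair $(E_m,f_m)$, gives an OSU $y$ over $B$ which anticommutes with some $\Sigma$ and is homotopic over $B$ to $x\oplus\pm E_m\oplus\dots\oplus\pm E_m$. As $[\pm E]=0$, we have $[y]=[x]$. To make $y$ regular, approximate it by a regular odd self-adjoint matrix $a$ over $B$ and flatten $\frac12(a-\Sigma a\Sigma)$.
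\end{proof}

In the even case, with the pair displayed above, $\Sigma=S\hot\rho$ for the scalar matrix $S=\pm\sigma_y\oplus\dots\oplus\pm\sigma_y$. So $S$ is an even imaginary self-adjoint unitary with $dS=0$ which commutes with $y$ and with the base point. It is the spin symmetry of \cite{Kel}, and \eqref{eq-local} becomes
\[
\Delta^j_{\xi\#\kappa_1}([y])=\frac12\int S\big(y(dy)^n-\delta_{n0}\,e_{2l}\big)\mod\Lambda .
\]
In the odd case $\Sigma$ is an imaginary OSU with $d\Sigma=0$ which anticommutes with $y$, that is, an imaginary chiral symmetry. If $B=B'\hot Cl_{0,1}$ and $e\in B'$, we can take $(E,f)=(e,\rho)$, and then $\Sigma$ also anticommutes with the base point. This proves all parts of \cite[Prop.~5.8]{Kel}.

Finally, a representative $y\in M_m(B)$ may come with a regular OSU $\Sigma\in M_m(\tilde B)$ which anticommutes with $y$ and $e_m$ but is not $d$-closed. Theorem~\ref{thm-general} then gives
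\[
\Delta^\varphi_{\tilde\xi}([y])=\Theta(e_m\to\Sigma)+\Theta(\Sigma\to y)\mod\Lambda,
\]
and \eqref{eq-arc-general} expresses both terms locally.

\end{document}
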